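\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof*}{\vskip 2mm\noindent {}}{\hfill $\Box$ \vskip 2mm}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\Om{\Omega}
\def\pa{\partial}
\def\va{\varphi}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Null sets are removable for pseudoconvexity]{A short proof that null sets are removable for pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dieu and Thomas proved that a bounded domain in $\C^n$ with $\mathcal C^{1,1}$ boundary is pseudoconvex if its boundary is $\mathcal C^2$-smooth and locally pseudoconvex off a closed set of measure zero. We give a one-page proof, the same in all dimensions, by writing down a local plurisubharmonic exhaustion function. We then show that the $\mathcal C^2$ hypothesis can be dropped or, alternatively, that the boundary need only be Lipschitz and of Sobolev class $W^{2,2}$.
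\end{abstract}

\maketitle

\section{Introduction and results}

Whether a domain $\Om\subset\C^n$ is pseudoconvex can be decided one boundary point at a time. It suffices that $\Om$ be \emph{locally pseudoconvex} at each $\zeta\in\pa\Om$, meaning that $\Om\cap B(\zeta,s)$ is pseudoconvex for some open ball $B(\zeta,s)$ centered at $\zeta$. A set $F\subset\pa\Om$ is called \emph{removable} when its points may be skipped in this verification.

The study of such sets goes back to Grauert and Remmert \cite{GR}, who asked very little of the boundary but needed $F$ to be thin in a complex analytic sense. Zaitsev and Zampieri \cite{ZZ} treated certain boundaries with edges, with exceptional sets of vanishing $(2n-2)$-dimensional Hausdorff measure. For $\mathcal C^2$ boundaries, the continuity of the Levi form makes every closed nowhere dense subset removable. Dieu and Thomas showed that this fails for $\mathcal C^{1,1}$ boundaries \cite[Proposition 1.2]{DT}, and found the following substitute. We write $\lambda_{2n-1}$ for the $(2n-1)$-dimensional Hausdorff measure, which on $\pa\Om$ is surface measure.

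\begin{theorem}[{\cite[Theorem 1.1]{DT}}]
\label{main}
Let $\rho:\C^n\to\R$ be continuous, and let $\Om=\{\rho<0\}$ be a bounded domain with $\pa\Om=\{\rho=0\}$. Assume that, on some neighborhood of $\pa\Om$, the function $\rho$ is of class $\mathcal C^{1,1}$ and $|\nabla\rho|\ge c_0>0$. If a closed set $F\subset\pa\Om$ satisfies
\begin{enumerate}[(i)]
\item $\pa\Om\setminus F$ is a $\mathcal C^2$ hypersurface,
\item $\Om$ is locally pseudoconvex at every point of $\pa\Om\setminus F$,
\item $\lambda_{2n-1}(F)=0$,
\end{enumerate}
then $\Om$ is pseudoconvex.
\end{theorem}

The only earlier proof that we know is the one in \cite{DT}, and it has two stages. In $\C^2$, the boundary is regularized, the commutator of the convolution with the Levi operator is estimated, and $\Om$ is approximated by smooth pseudoconvex domains. The general case is then obtained by contradiction, using Hitotumatu's theorem on two-dimensional slices, a normal form at a non-pseudoconvex boundary point, a generic choice of slice, and Green's formula.

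The proof in Section \ref{c11} needs none of these steps. We write $\Om$ locally as $\{r<0\}$ with $r=x_1-\va(y_1,z_2,\dots,z_n)$, and check that $-\log(-r)+C^2|z|^2$ is plurisubharmonic for a large constant $C$.

This function, and the use of a graph, come from a classical proof that Levi pseudoconvex domains with $\mathcal C^2$ boundary are pseudoconvex; see for instance \cite{Bo} or \cite[Theorem 4.30]{Sl}. The same function is used for singular boundaries in \cite[Lemma 2.1]{ZZ}. What we add is the observation that, with this choice of $r$, the computation needs only a bound on the second derivatives, and not their continuity. It can therefore be carried out almost everywhere, which is enough for a $\mathcal C^{1,1}$ function.

Two further results follow from the method. They are proved in Section \ref{weak}, and the proof of Theorem \ref{main} does not depend on them.

\begin{proposition}
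\label{noc2}
Theorem \ref{main} holds without hypothesis \textup{(i)}.
\end{proposition}

\begin{theorem}
\label{sobolev}
Let $\Om\subset\C^n$ be a bounded domain which near each boundary point is given, in suitable unitary coordinates, by $x_1<\va(y_1,z_2,\dots,z_n)$, with $\va$ Lipschitz and of class $W^{2,2}$. If a closed set $F\subset\pa\Om$ satisfies \textup{(i)--(iii)}, then $\Om$ is pseudoconvex.
\end{theorem}

A Sobolev version was obtained in \cite[Proposition 3.1]{DT} for $n=2$ and $\va\in\mathcal C^{1,\alpha}\cap W^{2,p}$, with $p>3$ and $\alpha>3/p$. We do not address the question, raised in \cite{DT}, of which sets are removable for general $\mathcal C^{1,\alpha}$ boundaries.

\section{The $\mathcal C^{1,1}$ case}
\label{c11}

\subsection{Notation and standard facts.}

Let $z_1=x_1+iy_1$ and $e_1=(1,0,\dots,0)$. For a real function $u$ and $v\in\C^n$ we set, omitting the base point,
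\[
\pa u(v):=\sum_j u_{z_j}v_j,\qquad Lu(v):=\sum_{j,k}u_{z_j\bar z_k}v_j\bar v_k .
\]
We denote by $\|Lu\|$ the operator norm of the Hermitian matrix $(u_{z_j\bar z_k})$. Two textbook facts will be used.

\begin{enumerate}[(A)]
\item An open set is pseudoconvex if and only if it has a continuous plurisubharmonic exhaustion function. An open set which is locally pseudoconvex at every boundary point is pseudoconvex \cite[Theorems 2.6.7 and 2.6.10]{Ho}.
\item (Levi's necessary condition.) If $\Om$ is locally pseudoconvex at $\zeta$ and $r$ is a $\mathcal C^2$ defining function near $\zeta$, then at $\zeta$ we have $Lr(w)\ge0$ whenever $\pa r(w)=0$. See \cite[Theorem 2.6.12]{Ho}; the local argument is recalled in Subsection \ref{levi}.
\end{enumerate}

\subsection{Proof of Theorem \ref{main}.}
\begin{proof*}
By (A), it is enough to find, for each $a\in\pa\Om$, a ball $B=B(a,R)$ such that $\Om\cap B$ is pseudoconvex.

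\medskip
{\it Step 1.} The Levi condition holds almost everywhere in a ball.

Write $z=(x_1,\xi)$, where $\xi=(y_1,z_2,\dots,z_n)\in\R^{2n-1}$. After a unitary change of coordinates, $\rho_{x_1}(a)>0$. The Implicit Function Theorem gives a neighborhood $I\times U'$ of $a$ and a function $\va:U'\to I$ such that, in $I\times U'$, the domain $\Om$ is defined by
\[
r(z):=x_1-\va(\xi)<0 .
\]
Since $\nabla\va(\xi)=-(\nabla_\xi\rho/\rho_{x_1})(\va(\xi),\xi)$, we may shrink $U'$ so that $\nabla\va$ is bounded and Lipschitz. Fix $B=B(a,R)\subset I\times U'$, and let
\[
N:=\{(x_1,\xi)\in B:\ (\va(\xi),\xi)\in F\}.
\]
This set is closed in $B$, and it has Lebesgue measure zero by (iii) and Fubini's theorem. By (i), $r$ is of class $\mathcal C^2$ on $B\setminus N$. The derivatives of $r$ do not depend on $x_1$, so they are the same at $(x_1,\xi)$ as at the boundary point $(\va(\xi),\xi)$. Hence (ii) and (B) show that, at every point of $B\setminus N$,
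\begin{equation}
\label{tangent}
Lr(w)\ge0\quad\text{whenever}\quad \pa r(w)=0 .
\end{equation}

\medskip
{\it Step 2.} A lower bound in all directions.

Let $M$ bound both $|\pa r|$ and $\|Lr\|$ on $B\setminus N$. At a point of this set, given $v\in\C^n$, put $w:=v-(\pa r(v)/r_{z_1})\,e_1$, so that $\pa r(w)=0$. As $\Re r_{z_1}=\frac12$, we have $|v-w|\le2|\pa r(v)|\le 2M|v|$. By \eqref{tangent},
\begin{equation}
\label{alldir}
\begin{aligned}
-Lr(v)\le Lr(w)-Lr(v)&\le\|Lr\|\,(|v|+|w|)\,|v-w|\\
&\le 4(1+M)\,\|Lr\|\,|v|\,|\pa r(v)| .
\end{aligned}
\end{equation}
Thus $Lr(v)\ge-2C|v|\,|\pa r(v)|$, where $C:=2M(1+M)$.

\medskip
{\it Step 3.} An exhaustion function.

Let $u:=-\log(-r)+C^2|z|^2$ on $\Om\cap B$. Outside $N$, Step 2 gives
\[
Lu(v)=\frac{Lr(v)}{|r|}+\frac{|\pa r(v)|^2}{r^2}+C^2|v|^2
\ \ge\ \left(\frac{|\pa r(v)|}{|r|}-C|v|\right)^2\ge0 .
\]
Since $\nabla u$ is locally Lipschitz, the second derivatives of $u$ in the sense of distributions are locally bounded functions, and they agree with the classical ones outside the null set $N$. So $Lu(v)\ge0$ as a distribution on $\Om\cap B$ for every $v$, that is, the continuous function $u$ is plurisubharmonic. Then
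\[
\max\left\{u,\,-\log(R^2-|z-a|^2)\right\}
\]
is a continuous plurisubharmonic exhaustion function of $\Om\cap B$, which is therefore pseudoconvex.
\end{proof*}

\noindent{\bf Remark.} It matters that we work with $r$ and not with $\rho$. The second derivatives of $\rho$ need not be continuous, so a condition on $\pa\Om$ gives no control of their sign at nearby points. The level sets of $r$, on the other hand, are translates of the boundary.

\section{Weaker regularity}
\label{weak}

We keep the notation of Section \ref{c11}.

\subsection{Proof of Proposition \ref{noc2}.}
\label{levi}
\begin{proof*}
By Rademacher's theorem, $\nabla\va$ is differentiable almost everywhere, and its pointwise derivatives are its distributional ones. Add to $N$ the points $(x_1,\xi)$ such that $\nabla\va$ is not differentiable at $\xi$. Then $N$ is still a null set, and Steps 2 and 3 apply once \eqref{tangent} is known on $B\setminus N$. For this we repeat Levi's argument, which uses only a second order Taylor expansion at one point.

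Let $(x_1,\xi)\in B\setminus N$, and suppose that $\pa r(w)=0$ and $Lr(w)<0$ at $\zeta:=(\va(\xi),\xi)$. Define $c\in\C$ by $2c\,r_{z_1}+\sum_{j,k}r_{z_jz_k}w_jw_k=0$, and let $f(\tau):=\zeta+\tau w+c\tau^2e_1$ for $\tau\in\C$. Taylor's formula gives
\[
r(f(\tau))=|\tau|^2Lr(w)+o(|\tau|^2).
\]
By (ii), some $D:=\Om\cap B(\zeta,s)$ is pseudoconvex. Fix $\eps>0$ small. For small $t>0$, the discs $\{f(\tau)-te_1:|\tau|\le\eps\}$ lie in $D$. As $t\to0$, their boundaries stay in a compact subset of $D$, while their centers tend to $\zeta\in\pa D$. This contradicts the maximum principle for a plurisubharmonic exhaustion function of $D$.
\end{proof*}

\subsection{Proof of Theorem \ref{sobolev}.}
\begin{proof*}
We replace Step 3 by a maximum principle for $r$ on analytic discs. Let $\D$ be the unit disc. We need two more classical results.

\begin{enumerate}[(A),start=3]
\item (Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}.) If $g\in\mathcal C(\overline\D)\cap W^{2,2}(\D)$ and $\Delta g+X\cdot\nabla g\ge0$ almost everywhere, for some $X\in L^2(\D,\R^2)$, then $\max_{\overline\D}g=\max_{\pa\D}g$.
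\item (Kontinuit\"atssatz \cite[Theorem 3.3.5]{Kr}.) An open set $D$ is pseudoconvex if, for each compact $K\subset D$, the closed analytic discs in $D$ with boundary in $K$ all lie in one compact subset of $D$.
\end{enumerate}

Define $r$, $B$ and $N$ as in Step 1, with $\va$ the function given by the hypothesis. A $\mathcal C^2$ hypersurface which is a Lipschitz graph is a $\mathcal C^2$ graph, so $r\in\mathcal C^2(B\setminus N)$ and \eqref{tangent} holds as before. The proof of \eqref{alldir} used only $|\pa r|\le M$. Hence, on $B\setminus N$,
\[
Lr(v)\ge-b\,|v|\,|\pa r(v)|,\qquad\text{where } b:=4(1+M)\|Lr\|\in L^2(B).
\]

Let $f$ be holomorphic near $\overline\D$, with $f(\overline\D)\subset B$. For small $c\in\C^n$, put $g_c(\tau):=r(f(\tau)+c)$. The change of variables $(\tau,c)\mapsto(\tau,f(\tau)+c)$ is smooth and preserves volume. By Fubini's theorem, for almost every such $c$ we therefore have
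\[
g_c\in W^{2,2}(\D),\qquad \beta:=|f'|\;b\circ(f+c)\in L^2(\D),
\]
and $f(\tau)+c\notin N$ for almost every $\tau$. At those $\tau$,
\[
\Delta g_c=4Lr(f')\ge-4\beta\,|\pa r(f')|=-2\beta\,|\nabla g_c| .
\]
Apply (C) with $X=2\beta\nabla g_c/|\nabla g_c|$, taking $X=0$ where $\nabla g_c=0$, and let $c\to0$. This yields
\[
\max_{\overline\D}\,r\circ f=\max_{\pa\D}\,r\circ f .
\]
By dilation, the same equality holds for every $f:\overline\D\to B$ which is continuous on $\overline\D$ and holomorphic on $\D$.

Consequently, if $K\subset\Om\cap B$ is compact, every closed analytic disc in $\Om\cap B$ with boundary in $K$ lies in
\[
\Big\{z\in B:\ r(z)\le\max_K r,\quad |z-a|\le\max_{p\in K}|p-a|\Big\},
\]
which is a compact subset of $\Om\cap B$. By (D), $\Om\cap B$ is pseudoconvex, and by (A) so is $\Om$.
\end{proof*}

\end{document}
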